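\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\begin{document}

\begin{abstract}
We show that whenever a countable graph $K$, or the complete graph $K$ on the reals, has no Borel homomorphism to a Borel graph $H$, the two graphs are separated by a dichotomy of the same form as the $\mathbb{G}_0$ dichotomy. We deduce that the set of Borel graphs that are targets of such a dichotomy is $\bS^1_2$-hard, and that these targets realize every Borel quasi-order. This establishes a complexity barrier suggested by Carroy, Miller, Schrittesser, and Vidny\'anszky.
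\end{abstract}

\title{Homomorphism dichotomies for Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of the theory of definable chromatic numbers rests on a few theorems in which a single graph accounts for every failure of colorability. This paper is about how many such theorems there are.

A \emph{graph} on a set $X$ is a symmetric irreflexive set $G\subseteq X^2$, and a \emph{homomorphism} is a map of vertices that sends edges to edges. The existence of a homomorphism, a Borel homomorphism, or a continuous homomorphism from $G$ to $H$ is denoted by $G\to H$, $G\le_B H$, or $G\le_c H$. We write $K_X$ for the complete graph on $X$. A \emph{duality} is a pair $(F,D)$ of Borel graphs on Polish spaces such that every analytic graph $G$ on a Polish space satisfies exactly one of
\[
G\le_B D \qquad\text{and}\qquad F\le_c G .
\]
We call $D$ its \emph{target}. A \emph{basis of obstructions} for a Borel graph $H$ is a $\le_B$-basis for the class of Borel graphs $G\not\le_B H$. So the target of a duality has a one-element basis of obstructions.

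Kechris, Solecki, and Todor\v{c}evi\'c \cite{KST} proved that $(\mathbb{G}_0,K_\N)$ is a duality, and Carroy, Miller, Schrittesser, and Vidny\'anszky \cite{CMSV} proved that $(\mathbb{L}_0,K_2)$ is another. On the other hand, Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} showed that having a Borel homomorphism to $K_3$ is $\bS^1_2$-complete, so that $K_3$ has no countable basis of obstructions. Thornton \cite{Th} extended this to all finite non-bipartite graphs, and many more hardness results and criteria have followed \cite{BK,FSV,GV}. The third problem in \cite[\S6]{CMSV} asks for a characterization of the Borel graphs with a one-element basis of obstructions. Its authors suggest that a complexity barrier might make this impossible.

Our main result is that dualities are abundant:

\begin{theorem}\label{t:main}
Suppose that $K$ is either a countable connected graph with at least one edge, or $K_{2^\N}$. Then there are dualities $(F_\alpha,D_\alpha)$, for $\alpha<\omega_1$, such that for every Borel graph $H$, exactly one of the following holds:
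\begin{enumerate}
\item $K\le_B H$.
\item $H\le_B D_\alpha$ for some $\alpha<\omega_1$.
\end{enumerate}
In particular, $F_\alpha\le_B K$ for all $\alpha<\omega_1$.
\end{theorem}

Thus every Borel graph without a perfect clique lies below the target of a duality. Taking $K=K_3$ and $H=\mathbb{G}_0$, we also obtain a duality whose target is triangle-free and has uncountable Borel chromatic number.

We use Theorem \ref{t:main} to show that the suggested barrier exists. A family $(H_s)_{s\in S}$ of graphs on a fixed Polish space is \emph{Borel} if $\{(s,z)\mid z\in H_s\}$ is Borel.

\begin{theorem}\label{t:barrier}
There is a duality $(F,D)$ such that for every $\bS^1_2$ set $A\subseteq 2^\N$, there is a Borel family of graphs $(H_s)_{s\in2^\N}$ with the following properties:
\begin{enumerate}
\item If $s\in A$, then $H_s\le_B D\le_B H_s$, so $(F,H_s)$ is a duality.
\item If $s\notin A$, then having a Borel homomorphism to $H_s$ is $\bS^1_2$-complete, and $H_s$ has no countable basis of obstructions.
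\end{enumerate}
In particular, the set of codes for Borel graphs with a one-element basis of obstructions is $\bS^1_2$-hard.
\end{theorem}

So these graphs have no $\bP^1_2$ characterization. This is the same sense in which \cite{TV} rules out a characterization of Borel three-colorability. There is also a barrier to telling dualities apart:

\begin{theorem}\label{t:wild}
Suppose that $\preceq$ is a Borel quasi-order on a Polish space $Z$. Then there is a Borel family $(D_x)_{x\in Z}$ of targets of dualities such that $x\preceq y\iff D_x\le_B D_y$ for all $x,y\in Z$.
\end{theorem}

Write $G<_BH$ if $G\le_B H$ and $H\not\le_B G$. Such a pair is a \emph{gap} if no Borel graph lies strictly between $G$ and $H$.

\begin{corollary}\label{c:gaps}
Suppose that $K$ is a countable graph or $K_{2^\N}$, and $H<_BK$ is a Borel graph with at least one vertex. Then there is a gap $G<_BG'$ with $H\le_B G$ and $G'\le_B K$.
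\end{corollary}

Finite graphs behave very differently. Their homomorphism order is dense above $K_2$ \cite{We}, and a finite graph is the single obstruction for a finite target only if it is homomorphically equivalent to a tree, hence to $K_1$ or $K_2$ (see \cite{NT}).

The dualities of Theorem \ref{t:main} come from a general construction, which assigns a duality to every well-founded tree equipped with certain pointers (Theorem \ref{t:pattern}). A tree with two nodes gives the $\mathbb{G}_0$ dichotomy, up to equivalence. The proof uses reflection and the Gandy--Harrington topology, as in \cite{HKL,KST}. The closest earlier transfinite family of dichotomies that we know is Lecomte's \cite{Le}, which concerns the potential Wadge class of a set separating two relations. Ordinal ranks for relations without perfect cliques were studied by Kubi\'s and Shelah \cite{KS}. The source of complexity in Theorem \ref{t:barrier} is Borel uniformization, whose $\bS^1_2$-hardness is due to Adams and Kechris \cite{AK}.

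In \S\ref{s:prelim}, we define patterns and list the effective facts that we need. In \S\ref{s:dichotomy}, we prove the general dichotomy. Theorem \ref{t:main} and Corollary \ref{c:gaps} are proved in \S\ref{s:omit}, and Theorems \ref{t:barrier} and \ref{t:wild} in \S\ref{s:barrier}. Some questions appear in \S\ref{s:problems}.

\section{Preliminaries and basic facts}\label{s:prelim}

Our reference for classical descriptive set theory is \cite{Ke}. A \emph{tree} is a non-empty set of finite sequences from a countable set that is closed under initial segments. The \emph{children} of a sequence are its one-step extensions in the tree. The coordinates of a pair $z$ are $z_0$ and $z_1$, and the corresponding projections are $\pi_0$ and $\pi_1$.

\begin{definition}
A \emph{pattern} is a well-founded tree $T$, together with partial functions $e$ on $T$ and $v$ on $T\times2$, such that $e(t)\in|t|$ and $v(t,i)\in|t|\times2$ whenever these are defined, and:
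\begin{enumerate}
\item[(P1)] If $e(t)=m$ and $i<2$, then $(m,i)$ is reached from $(|t|,i)$ by iterating the partial map $(k,j)\mapsto v(t\res k,j)$.
\item[(P2)] If $t\neq\emptyset$, then $v(t,0)\in\{|t|-1\}\times2$.
\end{enumerate}
\end{definition}

A pattern describes a game on a graph $G$. In each round, one player picks an edge. The other replies with neighborhoods of the edge and of its endpoints, and moves to a child in $T$. The functions $e$ and $v$ specify the earlier neighborhoods in which the next edge and its endpoints must lie. The second player tries to leave the first without a move. We now make this precise.

Let $G$ be a graph on a Polish space $X$. A \emph{box} is a triple $\tau=(O,A^0,A^1)$ with $A^0,A^1\subseteq X$ and $O\subseteq A^0\times A^1$. It \emph{covers} the elements of $O$. A \emph{position at $t\in T$} is a sequence $p=(O_m,A_m^0,A_m^1)_{m<|t|}$ with $O_m\subseteq X^2$ and $A^i_m\subseteq X$. Let $N_G(t,p)$ be the set of $z\in G$ such that
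\[
e(t)=m\implies z\in O_m
\qquad\text{and}\qquad
v(t,i)=(m,j)\implies z_i\in A^j_m
\]
for all $m$, $i$, and $j$.

\begin{definition}
By recursion from the leaves of $T$, call a Borel box $\tau$ a \emph{reply} to $(t,p)$ if $(u,p\cat\tau)$ is small for some child $u$ of $t$, and call $(t,p)$ \emph{small} if $N_G(t,p)$ is covered by countably many replies to $(t,p)$. The graph $G$ is \emph{$T$-small} if $(\emptyset,\emptyset)$ is small.
\end{definition}

At a leaf, smallness means that $N_G(t,p)=\emptyset$. Smallness is preserved when the sets in $p$ are shrunk. By (P2), if $\tau$ consists of three empty sets, then $(u,p\cat\tau)$ is small for every child $u$ of $t$.

For example, let $T$ consist of the root and one child $t$, with $e(t)$ undefined and $v(t,0)=v(t,1)=(0,0)$. Then $G$ is $T$-small iff it is covered by countably many Borel boxes in which $A^0$ is independent, that is, iff $G\le_B K_\N$.

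We will use the following standard facts and their relativizations (see \cite{Gao,HKL,HMS,Mo}).
\begin{enumerate}
\item[(E1)] The $\Delta^1_1$ sets have a $\Pi^1_1$ set of codes in $\N$, from which $\Sigma^1_1$ and $\Pi^1_1$ indices can be computed. The least fixed point of a positive $\Pi^1_1$ inductive definition on $\N$ is $\Pi^1_1$.
\item[(E2)] (First reflection theorem.) If a property of sets is $\Pi^1_1$ in $\Sigma^1_1$ indices, then every $\Sigma^1_1$ set with the property has a $\Delta^1_1$ superset with the property.
\item[(E3)] The set $\Omega=\{z\in(\N^\N)^2\mid\omega_1^z=\omega_1^{CK}\}$ is $\Sigma^1_1$ and meets every non-empty $\Sigma^1_1$ subset of $(\N^\N)^2$. The $\Sigma^1_1$ subsets of $\Omega$ form a clopen basis for a Polish topology on $\Omega$.
\end{enumerate}

The \emph{cone} over a graph is obtained by adding a vertex, the \emph{apex}, adjacent to all the others.

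\begin{claim}\label{c:cone}
If the cone over $B$ has a homomorphism to the cone over $B'$, then $B\to B'$.
\end{claim}

\begin{proof}
This is clear if the apex goes to the apex. If it goes to a vertex $b$ of $B'$, then every vertex of $B$ goes to the apex or to a neighbor of $b$ in $B'$. Send those of the first kind to $b$ instead.
\end{proof}

\section{A dichotomy for every pattern}\label{s:dichotomy}

\begin{theorem}\label{t:pattern}
Suppose that $T$ is a pattern. Then there is a duality $(F_T,D_T)$ such that a graph $G$ on a Polish space is $T$-small iff $G\le_B D_T$.
\end{theorem}

Fix $T$. We construct $D_T$, then construct $F_T$ and show that it is not $T$-small, and finally map $F_T$ to every analytic graph that is not $T$-small.

\begin{proposition}\label{p:target}
There is a Borel graph $D_T$ on a Polish space such that a graph $G$ on a Polish space is $T$-small iff $G\le_BD_T$.
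\end{proposition}

\begin{proof}
Let $T^*$ be the well-founded tree of sequences $b=((t(m),k_m))_{m<|t|}$, where $t\in T$ and $k_m\in\N$, and write $\bar b=t$. A \emph{certificate} for $G$ is a family of Borel boxes $\tau_a=(O_a,A^0_a,A^1_a)$, for $a\in T^*\setminus\{\emptyset\}$, such that for all $b\in T^*$,
\[
N_G(\bar b,p_b)\subseteq\bigcup\{O_c\mid c\text{ is a child of }b\},
\quad\text{where } p_b=(\tau_{b\res(m+1)})_{m<|b|}.
\]
If $G$ has a certificate, then induction from the leaves shows that each $(\bar b,p_b)$ is small. Conversely, if $G$ is $T$-small, then we build a certificate from the root upward, keeping $(\bar b,p_b)$ small. At $b$, distribute countably many replies covering $N_G(\bar b,p_b)$ among the children of $b$ lying over the appropriate children of $\bar b$, and give the empty box to the remaining children. So $G$ is $T$-small iff it has a certificate.

The vertices of $D_T$ are the subsets of $(T^*\setminus\{\emptyset\})\times2$. Set $\mathbf A^i_a=\{x\mid(a,i)\in x\}$. A pair $z$ of vertices is \emph{active at $b$} if $z_i\in\mathbf A^j_{b\res(m+1)}$ whenever $v(\bar b,i)=(m,j)$. Define
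\begin{align*}
\mathbf S_b&=\{z\mid z\text{ is not active at }b\}\cup\bigcup\{\mathbf O_c\mid c\text{ is a child of }b\},\\
\mathbf O_a&=(\mathbf A^0_a\times\mathbf A^1_a)\cap\bigcap\{\mathbf S_b\mid b\sqsupseteq a\text{ and }e(\bar b)=|a|-1\}.
\end{align*}
The set $\mathbf O_a$ depends only on the sets $\mathbf O_c$ for $c$ properly extending $a$. So this is a well-founded recursion, and it yields Borel sets. Let $D_T$ consist of the pairs $(x,y)$ such that both $(x,y)$ and $(y,x)$ are in $\mathbf S_b$ whenever $e(\bar b)$ is undefined.

The boxes $(\mathbf O_a,\mathbf A^0_a,\mathbf A^1_a)$ form a certificate for $D_T$. Indeed, each $z\in N_{D_T}(\bar b,p_b)$ is active at $b$. It also lies in $\mathbf S_b$, either because $e(\bar b)$ is undefined or because $z\in\mathbf O_{b\res(e(\bar b)+1)}$. It follows that $D_T$ is irreflexive. For if $(x,x)\in D_T$ is covered by every box in $p_b$, then it lies in $N_{D_T}(\bar b,p_b)$, so it is covered by every box in $p_c$ for some child $c$ of $b$. Starting from the root, we would obtain an infinite branch of $T^*$.

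Certificates pull back along Borel homomorphisms, so every $G\le_BD_T$ is $T$-small. Conversely, given a certificate $(O_a,A^0_a,A^1_a)_a$ for $G$, set $\phi(x)=\{(a,i)\mid x\in A^i_a\}$, and apply $\phi$ to pairs coordinatewise. We show by induction from the leaves that $\phi(G\cap O_a)\subseteq\mathbf O_a$. Suppose that $z\in G\cap O_a$. Clearly $\phi(z)\in\mathbf A^0_a\times\mathbf A^1_a$. If $b\sqsupseteq a$, $e(\bar b)=|a|-1$, and $\phi(z)$ is active at $b$, then $z\in N_G(\bar b,p_b)$. So $z\in O_c$ for some child $c$ of $b$, and $\phi(z)\in\mathbf O_c\subseteq\mathbf S_b$ by the inductive hypothesis. This completes the induction. The same argument shows that $\phi(G)\subseteq\mathbf S_b$ when $e(\bar b)$ is undefined. As $G$ is symmetric, $\phi$ is a Borel homomorphism from $G$ to $D_T$.
\end{proof}

\textit{Definition of $F_T$.} We generate a countable set of formal objects, called \emph{nodes}. Each node $n$ has two \emph{ends}, $(n,0)$ and $(n,1)$. A node may have another node as its \emph{parent}, and an end may have another end as its parent. We write $a\trianglelefteq b$ if $a$ is $b$ or an ancestor of $b$. At the same time we generate \emph{runs}, which are certain pairs $r=(t,(n_m)_{m<|t|})$ consisting of an element of $T$ and a sequence of nodes. Start with the run $(\emptyset,\emptyset)$, and close off in $\omega$ stages under the following rules.
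\begin{enumerate}
\item[(R1)] For each run $r=(t,(n_m)_{m<|t|})$, there is a new node $s_r$. If $e(t)=m$, then its parent is $n_m$. If $v(t,i)=(m,j)$, then the parent of $(s_r,i)$ is $(n_m,j)$. An undefined value gives no parent.
\item[(R2)] If $r=(t,\vec n)$ is a run, $u$ is a child of $t$, and $s_r\trianglelefteq n$, then $(u,\vec n\cat n)$ is a run.
\item[(R3)] If $n$ is a node, $i<2$, and $(n,i)\trianglelefteq a$, then there is a new node $n'=n[i,a]$. Its parent is $n$, the parent of $(n',i)$ is $a$, and the parent of $(n',1-i)$ is $(n,1-i)$.
\end{enumerate}
Parents appear at earlier stages, so every node or end has finitely many ancestors. Their number is its \emph{depth}.

\begin{claim}\label{c:coherent}
If $n\trianglelefteq n'$ and $i<2$, then $(n,i)\trianglelefteq(n',i)$.
\end{claim}

\begin{proof}
We argue by induction on the stage of $n'$, and may assume that $n$ is its parent. The case of (R3) is immediate. Suppose that $n'=s_r$, where $r=(t,(n_k)_{k<|t|})$. For $k<|t|$, let $r\res k$ be the initial run of length $k$. Then $s_{r\res k}\trianglelefteq n_k$. So by the inductive hypothesis, $v(t\res k,j)=(l,j')$ implies $(n_l,j')\trianglelefteq(s_{r\res k},j)\trianglelefteq(n_k,j)$. Now follow the chain given by (P1).
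\end{proof}

Let $X_T$ be the space of infinite sequences of ends in which the first term has no parent and each term is the parent of the next. Define $Y_T$ in the same way from the nodes. These are Polish spaces, with basic open sets $[a]$ and $[n]$ consisting of the sequences through the end $a$ or the node $n$. By (R3), these sets are non-empty.

For $y\in Y_T$ and $i<2$, Claim \ref{c:coherent} yields a unique $\partial_i(y)\in X_T$ passing through all of the ends $(y(k),i)$. The map $\partial=(\partial_0,\partial_1)\colon Y_T\to X_T^2$ is continuous. The two ends of a node appear at the same stage, so they are $\trianglelefteq$-incomparable, and thus $\partial_0(y)\ne\partial_1(y)$.

\begin{claim}\label{c:category}
Suppose that $A\subseteq X_T$ is Borel, $n$ is a node, and $i<2$. Then $A$ is comeager in $[(n,i)]$ iff $\partial_i^{-1}(A)$ is comeager in $[n]$.
\end{claim}

\begin{proof}
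Let $U$ be a dense open subset of $[(n,i)]$. Given $n'\trianglerighteq n$, there is an end $a\trianglerighteq(n',i)$ with $[a]\subseteq U$, and then $\partial_i$ maps $[n'[i,a]]$ into $U$. So $\partial_i^{-1}(U)$ is open and dense in $[n]$, which gives the forward implication. If $A$ is not comeager in $[(n,i)]$, then its complement is comeager in $[a]$ for some $a\trianglerighteq(n,i)$. By the forward implication, $\partial_i^{-1}(A)$ is then meager in $[n[i,a]]\subseteq[n]$.
\end{proof}

There is a Borel set $B\subseteq\partial(Y_T)$ for which $\partial^{-1}(B)$ is comeager. To see this, let $\mathcal I$ be the $\sigma$-ideal on $X_T^2$ generated by the Borel sets with meager preimage. Every disjoint family of Borel sets outside $\mathcal I$ is countable, so every set has a Borel superset that is least modulo $\mathcal I$. By the Szpilrajn--Marczewski theorem \cite[29.13]{Ke}, every analytic set agrees with a Borel set modulo $\mathcal I$, and therefore with one of its own Borel subsets. Apply this to $\partial(Y_T)$.

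Let $F_T$ be the Borel graph $B\cup B^{-1}$ on $X_T$.

\begin{proposition}\label{p:notsmall}
The graph $F_T$ is not $T$-small.
\end{proposition}

\begin{proof}
Call a run $r=(t,(n_m)_{m<|t|})$ \emph{bad} if there is a position $p=(O_m,A^0_m,A^1_m)_{m<|t|}$, consisting of Borel boxes, such that $(t,p)$ is small for $F_T$ and each $\partial^{-1}(O_m)$ is comeager in $[n_m]$. If $F_T$ is $T$-small, then the empty run is bad. As $T$ is well-founded, it suffices to show that every bad run has a bad proper extension.

Given $r$ and $p$ as above, Claim \ref{c:category} shows that $A^j_m$ is comeager in $[(n_m,j)]$. If $v(t,i)=(m,j)$, then $A^j_m$ is therefore comeager in $[(s_r,i)]$, so $\partial_i^{-1}(A^j_m)$ is comeager in $[s_r]$, by the same claim. If $e(t)=m$, then $\partial^{-1}(O_m)$ is comeager in $[s_r]$, and in any case so is $\partial^{-1}(F_T)$. Hence $\partial^{-1}(N_{F_T}(t,p))$ is comeager in $[s_r]$.

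It follows that there is a reply $\tau=(O,A^0,A^1)$ to $(t,p)$ such that $\partial^{-1}(O)$ is non-meager in $[s_r]$, and hence comeager in $[n]$ for some $n\trianglerighteq s_r$. Fix a child $u$ of $t$ for which $(u,p\cat\tau)$ is small. Then $(u,(n_m)_{m<|t|}\cat n)$ is a bad run.
\end{proof}

\begin{proposition}\label{p:hom}
Suppose that $G$ is an analytic graph on a Polish space that is not $T$-small. Then $F_T\le_cG$.
\end{proposition}

\begin{proof}
Every Polish space is the image of a closed subset of $\N^\N$ under a continuous bijection, so we may assume that $G$ is a graph on $\N^\N$. By relativizing, we may assume that $G$ is $\Sigma^1_1$ and the pattern is recursive.

Suppose that $p$ is a position at $t$ consisting of $\Sigma^1_1$ sets. Define \emph{effective replies} and \emph{effective smallness} as before, but allowing only $\Delta^1_1$ boxes. Thus $(t,p)$ is effectively small iff for every $z$, either $z\notin N_G(t,p)$, or there are a child $u$ of $t$ and a code for a $\Delta^1_1$ box $\tau$ covering $z$ such that $(u,p\cat\tau)$ is effectively small. By (E1), this is $\Pi^1_1$ in $t$ and the indices for $p$. It is preserved under shrinking and implies smallness. So $(\emptyset,\emptyset)$ is not effectively small.

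Let $C(t,p)$ be the set of elements of $N_G(t,p)$ not covered by any effective reply. This set is $\Sigma^1_1$, and it is non-empty when $(t,p)$ is not effectively small. For $O\subseteq(\N^\N)^2$, write $\hat O=(O,\pi_0(O),\pi_1(O))$.

\begin{claim}\label{c:kernel}
If $O\subseteq C(t,p)$ is a non-empty $\Sigma^1_1$ set and $u$ is a child of $t$, then $(u,p\cat\hat O)$ is not effectively small.
\end{claim}

\begin{proof}
Otherwise, three applications of (E2) yield $\Delta^1_1$ sets $O'\supseteq O$ and $A^i\supseteq\pi_i(O)$ for which $(u,p\cat(O',A^0,A^1))$ is effectively small. Then $(O'\cap(A^0\times A^1),A^0,A^1)$ is an effective reply covering $O$, contrary to the definition of $C(t,p)$.
\end{proof}

Fix a complete metric $d$ for the topology in (E3). By recursion on stages, we assign a non-empty $\Sigma^1_1$ set $O_n\subseteq G\cap\Omega$ to each node $n$. Writing $P_{(n,i)}=\pi_i(O_n)$, we require:
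\begin{enumerate}
\item[(a)] If $n\trianglelefteq n'$, then $O_{n'}\subseteq O_n$. If $a\trianglelefteq a'$, then $P_{a'}\subseteq P_a$.
\item[(b)] If $n$ has depth $k$, then $O_n$ has $d$-diameter at most $2^{-k}$. If $a$ has depth $k$, then all elements of $P_a$ agree on their first $k$ coordinates.
\item[(c)] If $r=(t,(n_m)_{m<|t|})$ is a run and $p_r=(\hat O_{n_m})_{m<|t|}$, then $O_{s_r}\subseteq C(t,p_r)$.
\end{enumerate}
Consider a node $s_r$. The pair $(t,p_r)$ is not effectively small: we know this for the empty run, and otherwise it follows from Claim \ref{c:kernel}, using (a) and (c) for the preceding run. So $C(t,p_r)$ is a non-empty $\Sigma^1_1$ set. As it is contained in $N_G(t,p_r)$, each of its subsets satisfies the inclusions required by (a). For a node $n[i,a]$, use $\{z\in O_n\mid z_i\in P_a\}$ instead, which is non-empty because $\emptyset\neq P_a\subseteq P_{(n,i)}$. In either case, (E3) allows us to pass to a non-empty $\Sigma^1_1$ subset that lies in $\Omega$ and satisfies (b).

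For $x\in X_T$, let $\phi(x)$ be the unique point in the intersection of the closures of the sets $P_{x(k)}$ in $\N^\N$. By (b), $\phi$ is continuous. If $y\in Y_T$, then the sets $O_{y(k)}$ are decreasing, $d$-closed, and of vanishing diameter, so they have a common point $z\in G$. As $z_i\in P_{(y(k),i)}$ for all $k$, it follows that $z_i=\phi(\partial_i(y))$. So $\phi$ sends $\partial(Y_T)$ into $G$, and is therefore a homomorphism from $F_T$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pattern}]
By Propositions \ref{p:target} and \ref{p:hom}, every analytic graph $G$ satisfies $G\le_BD_T$ or $F_T\le_cG$. If both held, then $F_T\le_BD_T$, contradicting Propositions \ref{p:target} and \ref{p:notsmall}.
\end{proof}

\section{Omitting a graph}\label{s:omit}

Fix $K$ as in Theorem \ref{t:main}. We define patterns in which the first player tries to approximate a copy of $K$ while walking through it. To treat both cases together, we specify a partial order $\sqsubseteq$ on a set of \emph{labels}, a family of sequences $(\lambda_0,\lambda_1,\dots)$ of pairs of labels called \emph{trails}, and a distinguished infinite trail $\Lambda$.

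If $K$ is countable, the labels are its vertices and $\sqsubseteq$ is equality. Fix a \emph{root edge} $(w_0,w_1)\in K$. The trails are the sequences given by $\lambda_k=(w_k,w_{k+1})$, where $w_0,w_1,w_2,\dots$ is a walk in $K$. Let $\Lambda$ be a trail in which every element of $K$ occurs infinitely often.

If $K=K_{2^\N}$, the labels are the finite binary sequences, ordered by extension. For $\ell=1,2,\dots$, choose a finite walk in $K_{2^\ell}$ that traverses every edge in both directions and, if $\ell>1$, starts at an extension of the last vertex of the previous walk. Let $\Lambda$ list the steps of these walks in order. The trails are the initial segments of $\Lambda$.

Let $T_\alpha$ be the tree of sequences $t=((\lambda_1,\beta_1),\dots,(\lambda_k,\beta_k))$ such that $(\lambda_0,\dots,\lambda_k)$ is a trail and $\alpha>\beta_1>\dots>\beta_k$. For such $t$, let $e(t)$ be the largest $m<k$ such that $\lambda_m(i)\sqsubseteq\lambda_k(i)$ for both $i<2$. Let $v(t,i)$ be the pair $(m,j)$ with $\lambda_m(j)\sqsubseteq\lambda_k(i)$ for which $m<k$ is largest. These values are undefined if there is no such $m$. The index $j$ is unique, since the two labels of a step are incomparable. In the second case the lengths of the labels never decrease, so in both cases we have:
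\begin{enumerate}
\item[$(*)$] Iterating $e$ along $t$, starting from $k$, yields exactly the $m<k$ such that $\lambda_m(i)\sqsubseteq\lambda_k(i)$ for both $i<2$. Iterating $v$, starting from $(k,i)$, yields exactly the $(m,j)\in k\times 2$ such that $\lambda_m(j)\sqsubseteq\lambda_k(i)$.
\end{enumerate}
This implies (P1), and (P2) holds because $\lambda_{k-1}(1)\sqsubseteq\lambda_k(0)$. So $T_\alpha$ is a pattern.

\begin{lemma}\label{l:K}
The graph $K$ is not $T_\alpha$-small.
\end{lemma}

\begin{proof}
Every Borel graph has a Borel homomorphism to $K_{2^\N}$. So if $K_{2^\N}\le_B D_{T_\alpha}$, then $F_{T_\alpha}\le_B D_{T_\alpha}$, which is impossible. Suppose that $K$ is countable. If $(t,p)$ is small, $|t|=k$, and the $m$th entry of $p$ is a box covering $\lambda_m$ for each $m<k$, then $\lambda_k\in N_K(t,p)$. Some reply therefore covers $\lambda_k$, and we obtain a pair of the same kind at a child of $t$. As $T_\alpha$ is well-founded, $(\emptyset,\emptyset)$ cannot be small.
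\end{proof}

Now let $H$ be a Borel graph on a standard Borel space $Z$. Give $Z$ a compatible zero-dimensional Polish topology, give $H$ a compatible zero-dimensional Polish topology finer than the one inherited from $Z^2$, and fix complete metrics for both. Choose successively finer countable clopen partitions $\mathcal V_k$ of $Z$ and $\mathcal P_k$ of $H$ into non-empty sets of diameter at most $2^{-k}$, such that each $O\in\mathcal P_k$ is contained in $A^0\times A^1$ for some $A^0,A^1\in\mathcal V_k$. Call these triples $(O,A^0,A^1)$ the \emph{$k$-boxes}. When $Z=\N$, we use the partitions into singletons.

Along $\Lambda$, the values of $e$ and $v$ depend only on the length $k$ of the sequence, so we denote them by $e(k)$ and $v(k,i)$. A \emph{thread} is a finite or infinite sequence whose $k$th term is a $k$-box $(O_k,A^0_k,A^1_k)$, and which is \emph{nested}, meaning that
\[
e(k)=m\implies O_k\subseteq O_m
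\qquad\text{and}\qquad
v(k,i)=(m,j)\implies A^i_k\subseteq A^j_m .
\]

\begin{lemma}\label{l:threads}
If there is an infinite thread, then $K\le_BH$. If the tree of finite threads is well-founded and its root has rank at most $\alpha$, then $H$ is $T_\alpha$-small.
\end{lemma}

\begin{proof}
Write $\Lambda=(\lambda_k)_{k\in\N}$, and suppose that there is an infinite thread. For each vertex $x$ of $K$, infinitely many pairs $(k,i)$ satisfy $\lambda_k(i)\sqsubseteq x$. By $(*)$, the corresponding sets $A^i_k$ are decreasing, so they have a unique common point $\phi(x)$. The map $\phi$ is continuous. If $(x,y)\in K$, then infinitely many $k$ satisfy both $\lambda_k(0)\sqsubseteq x$ and $\lambda_k(1)\sqsubseteq y$. The corresponding sets $O_k$ are decreasing, so they have a common point in $H$, which must be $(\phi(x),\phi(y))$. Thus $\phi$ is a homomorphism.

Suppose now that the tree is well-founded, with root of rank at most $\alpha$. Given a thread $p$ of length $k$, let $\beta_m$ be the rank of $p\res m$, and set $t_p=((\lambda_1,\beta_1),\dots,(\lambda_k,\beta_k))\in T_\alpha$. If $z\in N_H(t_p,p)$ and $\tau$ is the $k$-box covering $z$, then $p\cat\tau$ is a thread, since the partitions are successively finer. Moreover, $t_{p\cat\tau}$ is a child of $t_p$. By induction on rank, $(t_p,p)$ is small for every thread $p$, including the empty one.
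\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $(F_\alpha,D_\alpha)$ be the duality that Theorem \ref{t:pattern} assigns to $T_\alpha$. There are only countably many finite threads, so Lemma \ref{l:threads} shows that one of the alternatives holds. By Lemma \ref{l:K}, $K\not\le_BD_\alpha$. So the alternatives are exclusive, and $F_\alpha\le_BK$.
\end{proof}

The passage from dualities to gaps is the one used by Ne\v{s}et\v{r}il and Tardif \cite{NT} for finite structures.

\begin{proof}[Proof of Corollary \ref{c:gaps}]
If $K$ is countable, then one of its components has no homomorphism to $H$, and this component has an edge. So in either case, Theorem \ref{t:main} yields a duality $(F,D)$ with $F\le_BK$ and $H\le_BD$. Set $G=H\sqcup(F\times D)$, using the categorical product, and $G'=H\sqcup F$. Then $H\le_BG\le_BG'\le_BK$. As $G\le_BD$ and $F\not\le_BD$, we have $G<_BG'$. Suppose that $G\le_BL\le_BG'$. If $F\le_BL$, then $G'\le_BL$. Otherwise $L\le_BD$, so $L\le_BG'\times D\le_BG$.
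\end{proof}

\section{Two complexity barriers}\label{s:barrier}

For Theorem \ref{t:barrier}, we need a target whose vertices carry real numbers that homomorphisms cannot change. We obtain one by applying Theorem \ref{t:main} to the following graphs. Given rooted graphs $L$ and $L'$, let $L\vee L'$ be the result of identifying the roots in their disjoint union.

\begin{lemma}\label{l:gadgets}
There are a countable connected graph $K$ and a Borel family $(L_x)_{x\in2^\N}$ of countable connected rooted graphs such that for all distinct $x,x'\in2^\N$,
\[
K\not\to L_x,\qquad K\to L_x\vee L_{x'},\qquad\text{and}\qquad L_x\not\to L_{x'}.
\]
\end{lemma}

\begin{proof}
Let $B_0=K_3$. By Erd\H{o}s's theorem \cite{Er}, we can recursively choose finite connected graphs $B_{i+1}$ whose girth and chromatic number exceed the number of vertices of $B_i$. Then $B_i\not\to B_j$ for $i\ne j$. Let $M_i$ be the cone over $B_i$. By Claim \ref{c:cone}, $M_i\not\to M_j$ for $i\neq j$.

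Our graphs will be assembled from copies of the graphs $M_i$, called \emph{pieces of type $i$}, by gluing at single vertices in a tree-like fashion. So every edge and every triangle will lie in exactly one piece. The triangles through the apex cover $M_i$, and any two of them are joined by a chain of triangles in which consecutive terms share an edge. It follows that a homomorphism between such graphs sends each piece into a single piece, necessarily of the same type.

The \emph{$n$th arm} consists of a piece of type $3n$, with two distinct vertices called the \emph{base} and the \emph{tip}, together with pieces of types $3n+1$ and $3n+2$ attached by their apexes to the tip. Obtain $K$ by identifying the bases of all the arms, and call the resulting vertex its \emph{center}. For $\varepsilon<2$, let $K^{n,\varepsilon}$ be defined like $K$, but without the piece of type $3n+1+\varepsilon$, and rooted at the $n$th tip. Obtain $L_x$ by identifying the roots of the graphs $K^{n,x(n)}$, for $n\in\N$. Let $r$ be its root, let $c_n$ be the center of $K^{n,x(n)}$, and let $Q_n$ be the piece of type $3n$ joining $c_n$ to $r$.

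Suppose that $K\to L_x$. The image of the center lies in pieces of all the types $3m$, so it is $r$ or some $c_n$. In the first case, let $n$ be arbitrary. In both cases, $Q_n$ is the only piece of type $3n$ containing this image. So the $n$th tip goes to a vertex of $Q_n$ that lies in pieces of types $3n+1$ and $3n+2$. There is no such vertex.

If $x(n)\ne x'(n)$, then the piece missing from $K^{n,x(n)}$ is present at the root of $L_{x'}$, so $L_x\vee L_{x'}$ contains a copy of $K$. Finally, the root is the only vertex of $L_{x'}$ that lies in infinitely many pieces whose types are not divisible by three. So a homomorphism from $L_x$ to $L_{x'}$ would preserve roots, giving $K\to L_x\vee L_{x'}\to L_{x'}$.
\end{proof}

We also need a sharp form of the Adams--Kechris theorem \cite{AK} on uniformization. We include the usual argument with jump hierarchies.

\begin{lemma}\label{l:unif}
Suppose that $A\subseteq2^\N$ is $\bS^1_2$. Then there is a Borel set $R\subseteq(2^\N)^3$, with sections $R(s,z)=\{y\mid(s,z,y)\in R\}$, such that:
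\begin{enumerate}
\item If $s\in A$, then there is a Borel function $f$ with $f(z)\in R(s,z)$ for all $z$.
\item If $s\notin A$, then for no $z$ does $R(s,z)$ have a $\Delta^1_1(z)$ element.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix linear orders $<_{s,w}$ on $\N$, depending on $(s,w)\in(2^\N)^2$ in a Borel fashion, such that $s\in A$ iff some $<_{s,w}$ is a well-order. Let $R(s,z)$ consist of the codes for pairs $(w,(J_a)_{a\in\N})$ such that each $J_a$ is the Turing jump of $z\oplus\{(b,n)\mid b<_{s,w}a\text{ and }n\in J_b\}$. If $<_{s,w}$ is a well-order, then the sets $J_a$ exist uniquely and are Borel functions of $z$, by transfinite induction. This gives (1).

If $<_{s,w}$ has a descending sequence $(a_k)_{k\in\N}$, then $z\le_TJ_{a_k}$ and $J'_{a_{k+1}}\le_TJ_{a_k}$ for all $k$. By the theorem of Enderton and Putnam \cite{EP}, each term of such a sequence computes every $\Delta^1_1(z)$ real. So $J_{a_0}$ is not $\Delta^1_1(z)$, which gives (2).
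\end{proof}

\begin{proof}[Proof of Theorem \ref{t:barrier}]
Take $K$ and $(L_x)_x$ from Lemma \ref{l:gadgets}, and let $L$ be the disjoint union of the graphs $L_x$, viewed as a Borel graph on $2^\N\times\N$. As $K$ is connected, $K\not\to L$. By Theorem \ref{t:main}, there is a duality $(F,D)$ with $L\le_BD$ and $K\not\to D$. Let $V$ be the vertex space of $D$.

The set of pairs $(q,x)\in V\times 2^\N$ for which some homomorphism from $L_x$ to $D$ sends the root to $q$ is analytic. It is the graph of a partial function, since otherwise $K\to L_x\vee L_{x'}\to D$ for some $x\ne x'$. Applying the separation theorem to each coordinate of $x$, extend this partial function to a Borel map $\rho\colon V\to2^\N$.

It suffices to treat the case that $A$ is $\bS^1_2$-complete. Take $R$ from Lemma \ref{l:unif}, and set $R_s(s'\oplus z)=R(s,z)\cup R(s',z)$. Let $H_s$ be the disjoint union of the following two graphs:
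\begin{itemize}
\item The graph $H^0_s$ on $\{(q,y)\in V\times2^\N\mid y\in R_s(\rho(q))\}$ in which two vertices are adjacent iff their first coordinates are adjacent in $D$.
\item The disjoint union $H^1_s$ of copies of $L_x$, indexed by the pairs $(x,y)$ with $y\in R_s(x)$.
\end{itemize}
After adding isolated vertices, which affects nothing below, this is a Borel family of graphs on a fixed Polish space. Clearly $H^0_s\le_BD$ and $H^1_s\le_BL\le_BD$.

If $s\in A$, then there is a Borel function $g$ with $g(x)\in R_s(x)$ for all $x$. The map $q\mapsto(q,g(\rho(q)))$ shows that $D\le_BH_s$.

Suppose that $s\notin A$. For $s'\in2^\N$, let $G_{s'}$ be the disjoint union of the graphs $L_{s'\oplus z}$, for $z\in2^\N$. We claim that
\[
G_{s'}\le_BH_s\iff s'\in A .
\]
If $s'\in A$, then a Borel function $f$ with $f(z)\in R(s',z)$ yields a Borel homomorphism from $G_{s'}$ to $H^1_s$. Conversely, suppose that $\phi$ is a Borel homomorphism from $G_{s'}$ to $H_s$, and consider $x=s'\oplus z$. As $L_x$ is connected, $\phi$ sends it into $H^0_s$ or into one of the copies forming $H^1_s$. In the first case, the root goes to some $(q,y)$, and $\rho(q)=x$ by the choice of $\rho$. In the second, the copy has an index $(x',y)$, and $x'=x$ by Lemma \ref{l:gadgets}. Either way, we obtain an element $y=f(z)$ of $R(s,z)\cup R(s',z)$, and $f$ is Borel. Fix $z$ such that $f$ is $\Delta^1_1(z)$. Then $f(z)$ is $\Delta^1_1(z)$, so $s'\in A$ by Lemma \ref{l:unif}.

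The existence of a Borel homomorphism between Borel graphs is $\bS^1_2$ in their codes. So having a Borel homomorphism to $H_s$ is $\bS^1_2$-complete. If $H_s$ had a countable basis of obstructions, then $\{s'\mid G_{s'}\not\le_BH_s\}$ would also be $\bS^1_2$, contradicting the completeness of $A$.
\end{proof}

For Theorem \ref{t:wild}, we check that the construction of \S\ref{s:omit} is monotone. We now write $T_\alpha(K)$ for the pattern built from a countable connected graph $K$ with a given root edge.

\begin{lemma}\label{l:monotone}
Suppose that $h$ is a homomorphism from $K$ to $K'$ that preserves the root edge. Then every $T_\alpha(K)$-small graph $G$ is $T_\alpha(K')$-small.
\end{lemma}

\begin{proof}
Applying $h$ to labels gives a map $h\colon T_\alpha(K)\to T_\alpha(K')$ that sends children to children. We show by induction from the leaves that if $(t,p)$ is small, and $p'$ is a position that is nested along $h(t)$ and entrywise contained in $p$, then $(h(t),p')$ is small. By $(*)$, the values of $e$ and $v$ at $t$ are reached by iterating the corresponding functions along $h(t)$. As $p'$ is nested, it follows that $N_G(h(t),p')\subseteq N_G(t,p)$.

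Shrink each reply $\tau=(O,A^0,A^1)$ to $(t,p)$ as follows. First intersect its three sets with the sets of $p'$ indicated by $e(h(t))$, $v(h(t),0)$, and $v(h(t),1)$, where these are defined. Then intersect the first set with the product of the other two. The resulting box $\tau'$ still covers $O\cap N_G(h(t),p')$, and $p'\cat\tau'$ is nested. By the inductive hypothesis, $\tau'$ is a reply to $(h(t),p')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wild}]
By a theorem of Louveau and Rosendal \cite{LR}, every analytic quasi-order is Borel reducible to the homomorphism relation on countable graphs. So there is a Borel family $(B_x)_{x\in Z}$ of graphs on $\N$ with $x\preceq y\iff B_x\to B_y$. Let $E_x$ be the cone over the cone over $B_x$, realized on $\N$ with apexes $0$ and $1$, and with root edge $(0,1)$. If $x\preceq y$, then some homomorphism from $E_x$ to $E_y$ preserves the root edge. Otherwise $E_x\not\to E_y$, by Claim \ref{c:cone}.

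Consider the Borel set of triples $(x,y,\Lambda)$ such that $x\not\preceq y$ and $\Lambda$ is a trail in which every element of $E_x$ occurs infinitely often. The associated tree of threads in $E_y$ depends on the triple in a Borel fashion, and is well-founded by Lemma \ref{l:threads}. By the boundedness theorem, the ranks of these trees have a common bound $\alpha<\omega_1$.

Set $D_x=D_{T_\alpha(E_x)}$. Each $T_\alpha(E_x)$ is a subtree of $T_\alpha(K_\N)$, with the same values of $e$ and $v$, and it depends on $x$ in a Borel fashion. After adding dummy coordinates to the vertices, the recursion in Proposition \ref{p:target} therefore shows that $(D_x)_{x\in Z}$ is a Borel family.

If $x\preceq y$, then $D_x$ is $T_\alpha(E_y)$-small by Lemma \ref{l:monotone}, so $D_x\le_BD_y$. If $x\not\preceq y$, then $E_y\le_BD_x$ by Lemma \ref{l:threads}, whereas $E_y\not\le_BD_y$ by Lemma \ref{l:K}. So $D_x\not\le_BD_y$.
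\end{proof}

\section{Open problems}\label{s:problems}

Theorem \ref{t:barrier} is a lower bound, and counting quantifiers gives only a $\bS^1_4$ upper bound.

\begin{problem}
Is the set of codes for Borel graphs with a one-element basis of obstructions $\bS^1_2$?
\end{problem}

The graphs $\mathbb{G}_0$, $\mathbb{L}_0$, and $F_T$ all fail to map to their targets for reasons of Baire category.

\begin{problem}
Given a duality $(F,D)$, are there a Polish space $Y$ and a continuous map $\partial\colon Y\to F$ such that no Borel subgraph of $F$ with comeager preimage has a Borel homomorphism to $D$?
\end{problem}

Finally, the proof of Theorem \ref{t:barrier} depends on the target having uncountably many vertices.

\begin{problem}
Which countable graphs are targets of dualities?
\end{problem}

\end{document}
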